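\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\Mbar}{\overline{\mathcal{M}}_{5,5}}
\newcommand{\one}{\bar{1}}
\newcommand{\twoa}{\overline{\mathrm{2a}}}
\newcommand{\twob}{\overline{\mathrm{2b}}}
\DeclareMathOperator{\Def}{Def}

\title[Rana's divisor of stable quintic surfaces]
{A short proof of Rana's theorem on\\ stable quintic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rana proved that the stable surfaces with $K^2=\chi=5$ having one
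$\frac14(1,1)$ point, and otherwise only Du Val singularities, form a divisor
in $\Mbar$ with two components that cross transversally. We give a short proof.
A lower bound on dimensions replaces the classification of branch singularities
and the construction of flops. The crossing follows from a theorem of Burns and
Wahl, applied to two nodes with the same smoothing parameter. The argument also
shows that the divisor is Cartier at every such surface.
\end{abstract}

\maketitle

\section{Introduction}

Over the complex numbers, the minimal surfaces of general type with
$K^2=\chi=5$ are known as numerical quintics. Write $\mathcal{M}_{5,5}$ for the
moduli space of their canonical models, and $\Mbar$ for the moduli space of
stable surfaces with the same invariants~\cite{KSB,Al}. Horikawa~\cite{Ho75}
sorted numerical quintics by their canonical maps. In type I the map is
birational onto a quintic with at most Du Val singularities. In types IIa and
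IIb it has degree two onto a smooth quadric and a quadric cone, respectively,
and the surface is fibered over $\PP^1$ in curves of genus two.

Let $\DD\subset\Mbar$ be the locus of surfaces $W$ that have one
$\frac14(1,1)$ point and at most Du Val singularities elsewhere.
Rana~\cite{Ra} singled out three families in $\DD$. Each starts from a quadric
$Z\subset\PP^3$, a sextic section $B$ of $Z$, and a curve $D\subset Z$.
\begin{itemize}
\item \emph{Type 1.} $Z$ and $B$ are smooth, and $D$ is a smooth conic tangent
to $B$ at six points.
\item \emph{Type 2a.} $Z$ is smooth and $D$ is a line. The curve $B$ is smooth
except for two nodes on $D$, and it crosses $D$ transversally at two more
points.
\item \emph{Type 2b.} As in type 2a, but $Z$ is a cone whose vertex is not
on~$B$.
\end{itemize}
The double cover of $Z$ branched along $B$ has a minimal resolution $X$ with a
$(-4)$-curve $C$ over $D$, and $W$ is obtained by contracting $C$. We write
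$\one$, $\twoa$ and $\twob$ for the closures of the three loci in $\DD$. As
in~\cite[\S5]{Ra}, local statements about $\Mbar$ refer to $\Q$-Gorenstein
deformation spaces, that is, to the moduli stack. Our purpose is to reprove the
main theorem of that paper.

\begin{Theorem}\label{main}\leavevmode
\begin{enumerate}
\item[(a)] The irreducible components of $\DD$ are $\one$ and $\twoa$, and both
have dimension $39$. Their intersection is $\twob$, which is irreducible of
dimension $38$.
\item[(b)] Near each of its points, $\DD$ is a reduced Cartier divisor in
$\Mbar$. Both $\DD$ and $\Mbar$ are smooth at surfaces of types 1 and 2a.
\item[(c)] At a surface of type 2b, $\Mbar$ is a hypersurface
$\{k_1k_2=0\}\subset\C^{41}$ with $\one=\{k_1=\tau=0\}$ and
$\twoa=\{k_2=\tau=0\}$, where $k_1,k_2,\tau$ are three of the coordinates. In
particular $\one$ and $\twoa$ meet transversally there.
\item[(d)] The loci $\one$, $\twoa$ and $\twob$ lie in the closures of the loci
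of types I, IIa and IIb, respectively.
\end{enumerate}
\end{Theorem}

This is~\cite[Theorem 1.5]{Ra}, where the Cartier property is stated at general
points. Rana's proof lists the ways in which $D$ can pass through ADE
singularities of $B$. It then uses weights of root systems to find flops that
keep $C$ irreducible in families. The local statements come from computing
obstruction groups, extending Horikawa's analysis of the Schouten bracket to
pairs, and applying a smoothing due to Friedman~\cite{Fr}. More recently,
Ciliberto and Pardini~\cite{CP} described the analogous divisors for
$K^2=2p_g-3$ and $p_g\ge15$, also by explicit smoothings and by computing tangent
and obstruction spaces. For stable quintics with other T-singularities,
see~\cite{MNU}.

We need neither the list, the flops, the bracket nor Friedman's smoothing, and
for $W$ and $(X,C)$ we compute only the Euler characteristic of the tangent
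sheaf. Section~\ref{general} collects the general deformation theory that we
use. It implies that every component of $\DD$ has dimension at least $39$. So in
Section~\ref{triples} a rough count of parameters finds the components, whatever
the singularities of $B$ may be. Section~\ref{smooth} treats types 1 and 2a. A
surface of type 1 is a weighted complete intersection. In types 2a and 2b, the
three conditions for $C$ to deform force four critical values of a genus two
fibration to be equal, and this shows that they are independent.
Section~\ref{crossing} treats type 2b. There the two nodes over the vertex of
$Z$ have the same smoothing parameter. Resolving them in a family requires two
square roots $\rho_+,\rho_-$ of this parameter, and the equation
$\rho_+^2=\rho_-^2$ gives the two branches of~$\DD$.

The triples $(Z,B,D)$, the division into cases in Lemma~\ref{cases}, and the
counts of moduli for the three types are Rana's~\cite[\S3]{Ra}, as is the
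degeneration of quintics in Proposition~\ref{type1}. We include proofs. Writing
such a degeneration in weighted projective space is a standard device;
compare~\cite{Gr,Re} and~\cite[\S6]{DV}. That nodes which cannot be smoothed
independently make $\Def(X)$ singular is an idea of Burns and Wahl~\cite{BW},
developed by Catanese~\cite{Ca89,Ca13}. For double covers of the cone with smooth
branch curve, the two branches of $\Def(X)$ go back to Horikawa~\cite{Ho76}. What
we add is the passage from $X$ to the pair $(X,C)$. From Horikawa's papers we use
only the description of the three types given above and Theorem~\ref{horikawa}.

\section{Results from deformation theory}\label{general}

Throughout, $W$ is a surface in $\DD$, $p$ is its $\frac14(1,1)$ point,
$\phi\colon X\to W$ is the minimal resolution, and $C=\phi^{-1}(p)$. Since
$\phi^*K_W=K_X+\frac12C$ and the singularities are rational, $K_X^2=4$ and
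$\chi(\OO_X)=5$. We write $\Def$ for Kuranishi spaces of $\Q$-Gorenstein
deformations.

We recall some standard facts; see~\cite[\S\S3--4]{Ha}, \cite{LP}
and~\cite[\S2.4]{CP}. The tangent and obstruction spaces $T^1$, $T^2$ of
$\Def(W)$ fit into an exact sequence
\begin{equation}\label{localglobal}
0\to H^1(T_W)\to T^1\to H^0(\mathcal{T}^1_{QG})\to H^2(T_W)\to T^2\to0 .
\end{equation}
Here $H^i(T_W)=H^i(T_X(-\log E))$, where $E$ is the reduced exceptional divisor
of $\phi$. If $E$ consists of $C$ and $\mu$ curves of square $-2$, then
$h^0(\mathcal{T}^1_{QG})=1+\mu$. Near $p$ the Kuranishi family is
\[
\{xy=z^2+\tau\}/\pm1
\]
for a function $\tau$ on $\Def(W)$. Thus $\DD$ is locally the set $\{\tau=0\}$,
and over this subspace $p$ can be resolved simultaneously. If $W$ is smooth away
from $p$, this gives an isomorphism of analytic germs
\begin{equation}\label{pairs}
\{\tau=0\}\cong\Def(X,C),
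\end{equation}
because it identifies the tangent and obstruction spaces.

\begin{Lemma}\label{expected}
For some $r\ge0$, the germ $\Def(W)$ is defined by $r$ equations in $\C^{40+r}$.
\end{Lemma}

\begin{proof}
Riemann--Roch gives $\chi(T_X)=2K_X^2-10\chi(\OO_X)=-42$. Subtracting the Euler
characteristics of the normal bundles of the components of $E$, we get
$\chi(T_W)=-42+3+\mu$. By~\eqref{localglobal} and $H^0(T_W)=0$, we have
$\dim T^1-\dim T^2=1+\mu-\chi(T_W)=40$.
\end{proof}

\begin{Lemma}\label{rings}
Let $V$ be a projective surface with quotient singularities, $K_V$ nef and big,
and $h^1(\OO_V)=0$. In a $\Q$-Gorenstein deformation of $V$, the canonical rings
form a flat family. If $K_V$ is ample and the canonical ring is a complete
intersection, then the deformations of $V$ are given by varying its equations,
and $\Def(V)$ is smooth.
\end{Lemma}

\begin{proof}
We have $H^1(mK_V)=0$ for all $m\ge0$, by hypothesis, Serre duality and
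Kawamata--Viehweg vanishing. Cohomology and base change gives the first claim, so
generators and relations of the canonical ring lift. For a complete intersection,
every perturbation of the equations is flat. It is $\Q$-Gorenstein because the
index one covers are slices of the affine cone. Hence there are no obstructions.
\end{proof}

\begin{Theorem}[Burns--Wahl~\cite{BW}; see {\cite[Theorem 27]{Ca13}}]\label{BW}
Let $X$ be a minimal surface of general type whose canonical model $Y$ has $n$
nodes and no other singularities. Near the $i$th node, write the Kuranishi family
of $Y$ as $xy=z^2-\delta_i$, with $\delta_i$ a function on $\Def(Y)$. Then
\[
\Def(X)=\{\rho_1^2=\delta_1,\ \dots,\ \rho_n^2=\delta_n\}\subset\Def(Y)\times\C^n .
\]
The Kuranishi family of $X$ is obtained from the pullback of that of $Y$ by the
small resolutions that blow up the ideals $(x,z-\rho_i)$.
\end{Theorem}

We call $\delta_i$ the \emph{smoothing parameter} of the node. It is well defined
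up to a unit.

\section{Stable quintics with one $\frac14(1,1)$ point}\label{triples}

In~\ref{covers} we attach a triple $(Z,B,D)$ to every surface in $\DD$. We count
triples in~\ref{counts}, and find the components of $\DD$ in~\ref{closures}.

\subsection{Double covers of quadrics}\label{covers}

\begin{Lemma}
The surface $X$ is minimal of general type, with $p_g=4$ and $h^1(\OO_X)=0$.
\end{Lemma}

\begin{proof}
It is of general type because $K_X^2>0$ and $p_g\ge4$. Write $K_X=N+R$, where
$N$ is the pullback of the canonical class of the minimal model and $R\ge0$. Both
$N$ and $H=\phi^*K_W=N+R+\frac12C$ are nef, and $H\cdot C=0$. Hence
\[
5=H^2=H\cdot N+H\cdot R\ge N^2+H\cdot R .
\]
If $R\neq0$, then $N^2\ge K_X^2+1=5$. Also $H\cdot R>0$, since $R$ contains a
$(-1)$-curve and $\phi$ contracts no such curve. This is absurd, so $X$ is
minimal. Noether's inequality now gives $p_g\le4$, and the rest follows from
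$\chi(\OO_X)=5$.
\end{proof}

\begin{Theorem}[Horikawa~{\cite[Theorem 1.6]{Ho76}}]\label{horikawa}
Let $X$ be a minimal surface of general type with $K^2=p_g=4$. Its canonical map
is a morphism of degree two onto a quadric $Z$ of rank $4$ or $3$. Let
$\Sigma=\mathbb{F}_0$ or $\mathbb{F}_2$ be the minimal resolution of $Z$. Then
$X$ is the minimal resolution of a double cover of $\Sigma$, whose branch curve
has at most ADE singularities and is the pullback of a sextic section $B$ of $Z$.
\end{Theorem}

The curve $B$ is allowed to pass through the vertex of a cone. By the theorem,
the canonical ring of $X$ is that of a complete intersection
\[
Y=\{Q(x_0,\dots,x_3)=0,\ \ w^2=F(x_0,\dots,x_3)\}\subset\PP(1,1,1,1,3).
\]
Lemma~\ref{rings} shows that $\Def(Y)$ is smooth, of dimension $9+48-15=42$. Let
$D\subset Z$ be the image of $C$. When $D$ is a line, we also regard it as a
fiber of a ruling of $\Sigma$.

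\begin{Lemma}\label{cases}
One of the following holds.
\begin{enumerate}
\item[(i)] $D$ is a smooth conic $Z\cap\{l=0\}$, and $F\equiv f^2-4lg$ modulo $Q$
for a cubic $f$ and a quintic $g$.
\item[(ii)] $D$ is a line, and there is a subscheme $A\subset D$ of length two,
with ideal $I_A\subset\OO_\Sigma$, such that $F$ lies in $I_A^2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Since $K_X\cdot C=2$, either $C$ maps isomorphically to a smooth conic or it is a
double cover of a line. In the first case $w|_C$ is the restriction of a cubic
$f$, so $F-f^2$ vanishes on $D$.

In the second case we use the canonical resolution~\cite[III.7]{BHPV}. It
presents $X$ as a finite double cover of a blowup of $\Sigma$. Each step blows up
a singular point of the current branch curve, and subtracts twice the exceptional
curve from the pullback of that curve. Now $C$ is the pullback of the strict
transform $\tilde D$ of $D$, so $\tilde D^2=-2$. Thus exactly two centers lie on
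the successive strict transforms of $D$. If they are distinct points of $\Sigma$,
take $A$ to be their union. Otherwise choose local coordinates $(t,\xi)$ at the
first center with $D=\{t=0\}$. Then $\xi^{-2}F(\xi t',\xi)\in(t',\xi)^2$, so every
monomial $t^i\xi^j$ of $F$ has $2i+j\ge4$. This says that $F\in(t,\xi^2)^2$.
\end{proof}

The triple $(Z,B,D)$ determines $X$, and it determines $C$ up to the covering
involution. So it determines $W$. Conversely, $W$ determines the triple up to the
action of $\mathrm{PGL}_4$, and the stabilizer is finite.

Over $\{\tau=0\}$, resolve $p$ simultaneously and leave the Du Val points alone.
By Lemma~\ref{rings}, the coordinates $x_i,w$ and the equations $Q,F$ extend over
this family. Therefore the locus $\LL\subset\DD$ where $D$ is a line is closed,
and the triple varies algebraically on $\LL$ and on its complement. It follows
that the dimension of a locus in $\DD$ is $15$ less than that of its set of
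triples in $\PP^3$.

\subsection{Counting parameters}\label{counts}

\begin{Lemma}\label{count}
The surfaces of types 1, 2a and 2b are smooth away from $p$, and form irreducible
loci in $\DD$ of dimensions $39$, $39$ and $38$. The complement in $\DD$ of types
1 and 2a has dimension at most $38$.
\end{Lemma}

\begin{proof}
We have $h^0(\OO_Z(6))=49$ and $h^0(\OO_Z(5))=36$. The triples satisfying
Lemma~\ref{cases}(i), with no condition on the singularities of $B$, form an
irreducible family $\TT_1$. Choosing $Z$, then $D$, then $f|_D$ and $g$ up to
scale, we find
\[
\dim\TT_1=9+3+(7+36-1)=54 .
\]
The general member has type 1. Indeed, fix $f$ with six distinct zeros on $D$.
The system spanned by $f^2$ and the multiples of $l$ has only these base points,
and $f^2-4lg$ is smooth there for general $g$. Bertini's theorem does the rest.

In case (ii), $I_A^2$ has colength six. Suppose first that $A$ does not meet the
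preimage of a vertex of $Z$. A subscheme of $\PP^3$ of length six imposes
independent conditions on sextics and is cut out by sextics. Choosing $Z$, $D$,
$A$ and $B$ in turn, we get irreducible families $\TT_{2a}$ (for $Z$ smooth) and
$\TT_{2b}$ (for $Z$ a cone). By Bertini their general members have types 2a and
2b, and
\[
\dim\TT_{2a}=9+1+2+42=54,\qquad \dim\TT_{2b}=8+1+2+42=53 .
\]
In the remaining case $\Sigma=\mathbb{F}_2$ and $A$ meets the negative section.
Take an affine chart $(t,\xi)$ containing $A$, in which $D$ is $t=0$ and the
negative section is $\xi=0$. The sextics are the polynomials
$\sum_{j=0}^6P_j(t)\xi^j$ with $\deg P_j\le2j$. The monomials $\xi^j$ and $t\xi^j$
with $j\le6$ span $\OO_\Sigma/I_A^2$, and all of them but $t$ are sextics. So
$I_A^2$ imposes at least five conditions, and these triples depend on at most
$8+1+1+43=53$ parameters.

It remains to see that every triple of type 1, 2a or 2b comes from $\DD$. The
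double cover $Y$ has at most nodes, all of them over $D$. In type 1 the preimage
of $D$ splits into two copies of $D$. In types 2a and 2b its strict transform on
$X$ is a smooth double cover of $D$ with two branch points. Either way we obtain
a smooth rational curve $C$ with $K_X\cdot C=2$, hence $C^2=-4$, that meets every
$(-2)$-curve. So $2K_X+C$ is nef and big, and has degree zero only on $C$.
Contracting $C$ gives a surface in $\DD$ with no other singular point.
\end{proof}

\subsection{The two components and their intersection}\label{closures}

\begin{Prop}\label{components}
We have $\DD=\one\cup\twoa$. For every $W\in\DD$, the germ $\Def(W)$ is a
complete intersection of dimension $40$ on which $\tau$ is not a zero divisor.
\end{Prop}

\begin{proof}
By Lemma~\ref{expected}, $\{\tau=0\}$ is defined by $r+1$ equations in
$\C^{40+r}$. So every component of $\DD$ has dimension at least $39$. By
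Lemma~\ref{count} the components are $\one$ and $\twoa$. Their dimension is
exactly $39$, so the $r+1$ equations form a regular sequence.
\end{proof}

The count alone does not locate $\one\cap\twoa$, because the bound in its last
case equals the dimension of $\TT_{2b}$. Since $\twoa\subset\LL$, we examine how
the conic $D$ can degenerate to a line.

\begin{Prop}\label{intersection}
We have $\one\cap\LL\subset\twob$.
\end{Prop}

\begin{proof}
Let $W\in\one\cap\LL$, and let $(T,0)$ be a reduced irreducible branch of $\one$
in $\Def(W)$. The $(-4)$-curves form a trivial family $\PP^1\times T$. On it the
$x_i$ are binary quadrics and $w$ is a binary sextic, with coefficients in the
domain $\OO_{T,0}$. At $0$ the $x_i$ span a pencil without base points. After
changing coordinates on $\PP^1$ and $\PP^3$ over $T$, we may therefore assume that
\[
(x_0,x_1,x_2,x_3)=(u^2,\ v^2,\ \lambda uv,\ \lambda'uv),\qquad
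w=e(x_0,x_1)+uv\,a(x_0,x_1),
\]
where $\lambda(0)=\lambda'(0)=0$, $\deg e=3$ and $\deg a=2$. The form $a$ is
nonzero at $0$, because $C$ maps birationally to its image in $Y$. Let $Q_i$ and
$F_i$ be the restrictions of $\partial Q/\partial x_i$ and
$\partial F/\partial x_i$ to the line $x_2=x_3=0$.

The part of the identity $Q=0$ that is odd in $v$ reads
$\lambda Q_2+\lambda'Q_3=0$. At $0$ the quadric contains the line and has rank at
least three, so one of $Q_2,Q_3$ is nonzero there, say $Q_3$. Then $\lambda$
divides $\lambda'$. Subtracting a multiple of $x_2$ from $x_3$, we arrange that
$\lambda'=0$. Now $T\cap\LL=\{\lambda=0\}$, and $\lambda\ne0$ in $\OO_{T,0}$. Hence
$T\cap\LL$ has pure dimension $38$, and $Q_2=0$.

The odd part of $w^2=F$ reads
\[
2ae=\lambda(F_2+\lambda^2P)
\]
for some quintic form $P(x_0,x_1)$. Binary quintics modulo the multiples of $a$
form a free $\OO_{T,0}$-module, since $a$ is nonzero at $0$. So $a$ divides
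$F_2+\lambda^2P$. At $0$ we conclude that $F_2=ac$ for a cubic $c$, and that
$e=0$. The equations of the triple of $W$ thus take the form
\[
Q=x_2^2-x_3\ell,\qquad F\equiv x_0x_1a^2+x_2ac+x_3g \pmod Q,\qquad
D=\{x_2=x_3=0\},
\]
with $\ell$ linear and $g$ quintic. Put $A=D\cap\{a=0\}$. If $\ell$ has no zero on
$A$, then $A$ avoids the vertex, and $x_3=x_2^2/\ell$ on $Z$ near $A$. So
$F\in(x_2,a)^2=I_A^2$, and the triple is in $\TT_{2b}$. In general, moving $\ell$
shows that the triple is in the closure of $\TT_{2b}$.

We have shown that $\one\cap\LL$ has pure dimension $38$, and that all its triples
lie in the closure of $\TT_{2b}$. That closure is irreducible of dimension
$38+15$, with general member of type 2b. Hence type 2b is dense in $\one\cap\LL$.
\end{proof}

\section{Deformations in types 1 and 2a}\label{smooth}

We show that $\DD$ and $\Mbar$ are smooth at these surfaces, and we identify their
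smoothings. The lemma in~\ref{critical} will also be used for type 2b.

\subsection{Type 1}

\begin{Prop}\label{type1}
If $W$ has type 1, then $\Def(W)$ and $\{\tau=0\}$ are smooth, and $W$ is a limit
of smooth quintics.
\end{Prop}

\begin{proof}
Write $F=f^2-4lg$, with the sign of $f$ chosen so that $C=\{l=w+f=0\}$ in $X=Y$.
Give $y$ weight two, and consider
\[
W_t=\{Q=ty,\ \ ly^2+fy+g=0\}\subset\PP(1,1,1,1,2).
\]
The chart $y=1$ is $\C^4/\pm1$. Near its origin $o$, the second equation defines a
smooth invariant threefold in $\C^4$. On this threefold $Q$ has a nondegenerate
critical point, because $D$ is a smooth conic. By the equivariant Morse lemma,
$W_0$ has a $\frac14(1,1)$ point at $o$, and the family has $\tau=t$.

The forms $l,f,g$ have no common zero on $Z$, as $B$ is smooth. So $w=2ly+f$
defines a map $W_0\setminus\{o\}\to X\setminus C$. It is an isomorphism, with
inverse
\[
y=\frac{w-f}{2l}=\frac{-2g}{w+f}.
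\]
Hence $W_0=W$. Adjunction gives $\omega_W=\OO_W(1)$, so the canonical ring of $W$
is a complete intersection, and $\Def(W)$ is smooth by Lemma~\ref{rings}. The
family $W_t$ shows that $d\tau\neq0$. For small $t\ne0$, the surface $W_t$ is
smooth, and eliminating $y$ identifies it with the quintic $Q^2l+tQf+t^2g=0$.
\end{proof}

\subsection{Four critical values}\label{critical}

Let $W$ have type 2a or 2b. The normal bundle of $C$ has $h^0=0$ and $h^1=3$. By
the local theory of Hilbert schemes~\cite[I.2]{Ko}, $\Def(X,C)$ is therefore the
subspace of $\Def(X)$ defined by three functions $\theta_1,\theta_2,\theta_3$. Let
$\delta_1,\delta_2$ be the smoothing parameters of the two nodes of $Y$ that lie
over the nodes of $B$.

\begin{Lemma}\label{four}
There is a deformation of $Y$ over $(\C^4,0)$ on which $d\delta_1,d\delta_2$ are
independent, and a deformation of $X$ over $(\C^4,0)$ on which
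$d\theta_1,d\theta_2,d\theta_3$ are independent. In both, the quadric $Z$ is
constant.
\end{Lemma}

\begin{proof}
Let $t$ be a coordinate on the base of the ruling of $\Sigma$, with $D=\{t=0\}$.
At the $i$th node of $B$, the restriction $F|_D$ has a zero of order exactly two.
By the Morse lemma with parameters, $F$ and its small perturbations can be written
there as $\eta^2+h_i(t)$, where $(t,\eta)$ are local coordinates. For $F$ itself,
$h_i$ has a zero of order two. Weierstrass preparation then puts the double cover
$(w-\eta)(w+\eta)=h_i(t)$ in the form
\[
xy=t^2+\alpha_it+\beta_i .
\]
Adding $\epsilon F'$ to $F$ changes $h_i$ by $\epsilon F'|_{\eta=0}$, to first
order. Sextics $F'$ have arbitrary $1$-jets at two given points. So there is a
four-parameter family of sextics on which $\alpha_1,\beta_1,\alpha_2,\beta_2$ are
coordinates. On it $\delta_i$ is a unit times $\alpha_i^2-4\beta_i$, which proves
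the first claim.

Now make the base change $t^2+\alpha_it+\beta_i=(t-c_i)(t-c_i')$, and blow up the
ideals $(x,t-c_i)$ in the family of double covers of $\Sigma$. We get a
deformation of $X$ with parameters $c_1,c_1',c_2,c_2'$. Over the $i$th node it has
two charts, with coordinates $(x,x')$ and $(y,y')$, in which
\[
t=c_i+xx'\qquad\text{and}\qquad t=c_i'+yy' .
\]
On the central fiber, $C$ is given in these charts by $x'=0$ and by $y'=0$.

Restrict to a tangent vector $\operatorname{Spec}\C[\epsilon]\to\C^4$ killed by
all the $d\theta_j$. Then $C$ lifts to this first order deformation. The function
$t$ is regular on the lifted curve, so it is a constant in $\C[\epsilon]$. In the
first chart the lifted curve is a graph $x'=\epsilon k(x)$, and setting $x=0$
shows that the constant is $c_i$. The second chart shows that it is $c_i'$. So the
tangent vector satisfies $c_1=c_1'=c_2=c_2'$. The common kernel of the $d\theta_j$
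in $\C^4$ thus has dimension at most one, and they are independent.
\end{proof}

\subsection{Type 2a}

\begin{Prop}\label{type2a}
If $W$ has type 2a, then $\Def(W)$ and $\{\tau=0\}$ are smooth.
\end{Prop}

\begin{proof}
Here $Y$ has just two nodes. Since $\Def(Y)$ is smooth, Theorem~\ref{BW} and
Lemma~\ref{four} show first that $\Def(X)$ is smooth, and then that $\Def(X,C)$
is. By~\eqref{pairs} and Proposition~\ref{components}, the latter is a Cartier
divisor in $\Def(W)$. So $\Def(W)$ is smooth too.
\end{proof}

\begin{Lemma}\label{open}
Let $V$ be a surface of type 2a, or a smooth numerical quintic of type IIa. Then
every smooth surface close to $V$ in $\Def(V)$ has type IIa.
\end{Lemma}

\begin{proof}
There is a fibration $\pi\colon V\to\PP^1$ whose general fiber $G$ has genus two.
In type 2a it comes from the ruling that contains $D$, which contracts $C$. Let
$t_0,t_1$ be a basis of $H^0(G)$. A nonzero $\sigma\in H^0(K_V-2G)$ would give
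canonical sections $\sigma t_0^2,\sigma t_0t_1,\sigma t_1^2$ satisfying a
quadratic relation of rank three. As the canonical image is a smooth quadric,
$h^2(2G)=h^0(K_V-2G)=0$. Also $h^0(2G)=3$ and $\chi(2G)=5-K_V\cdot G=3$. Hence
\[
H^1(\pi^*T_{\PP^1})=H^1(2G)=0 .
\]
This group contains the obstructions to extending $\pi$ to a deformation of $V$.
So the nearby smooth surfaces are fibered in genus two curves, and their canonical
maps are not birational. Their canonical images are therefore quadrics. The
equation of such a quadric lies in the kernel of
$\operatorname{Sym}^2H^0(K)\to H^0(2K)$, which is a map of vector bundles by
Lemma~\ref{rings}. At $V$ the kernel is spanned by a form of rank four, so the
nearby quadrics have rank four as well.
\end{proof}

\section{Deformations in type 2b}\label{crossing}

We first describe $\DD$ near a surface of type 2b, and then deduce
Theorem~\ref{main}.

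\subsection{The equisingular locus}

\begin{Prop}\label{type2b}
If $W$ has type 2b, then
\[
\{\tau=0\}\cong\{\rho_+^2=\rho_-^2\}\subset\C^{40},
\]
where $\rho_+,\rho_-$ are two of the coordinates. The branch $\rho_+=-\rho_-$ is
$\one$, and the branch $\rho_+=\rho_-$ is $\twoa$.
\end{Prop}

\begin{proof}
Choose the coordinates $x_i$ over $\Def(Y)$ so that
\[
Q=x_0x_1-x_2^2+\delta x_3^2,\qquad \delta(0)=0,
\]
and so that $D=\{x_1=x_2=0\}$ on the central fiber. The double cover is \'etale
over the vertex. So $Y$ has two nodes $v_+,v_-$ above it, and near each of them
the Kuranishi family is $x_0x_1=x_2^2-\delta$, in the chart $x_3=1$. Varying $Q$
shows that $d\delta\ne0$, while $\delta$ vanishes on the families of
Lemma~\ref{four}. Hence $\delta,\delta_1,\delta_2$ are part of a coordinate system
on $\Def(Y)\cong(\C^{42},0)$. By Theorem~\ref{BW},
\[
\Def(X)=\{\rho_1^2=\delta_1,\ \ \rho_2^2=\delta_2,\ \ \rho_+^2=\delta=\rho_-^2\}
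\cong\{\rho_+^2=\rho_-^2\}\subset\C^{43}.
\]
On the second family of Lemma~\ref{four}, the functions $\rho_\pm$ vanish, since
the base is reduced, and the $d\theta_j$ are independent. So
$\rho_+,\rho_-,\theta_1,\theta_2,\theta_3$ extend to a coordinate system on
$\C^{43}$. With~\eqref{pairs}, this proves the first assertion.

To identify the branches, use the chart of the small resolution at $v_\pm$ that
has coordinates $(x_0,z)$, where
\[
x_2=\rho_\pm+x_0z .
\]
The curve $C$ passes through both charts, and is given in each by $z=0$. So a
nearby $(-4)$-curve $C'$ meets $x_0=0$ at one point of each chart. These are the
two zeros of the section $x_0$ on $C'$, and $x_2/x_3$ takes the values $\rho_+$
and $\rho_-$ at them.

If $\rho_+\neq\rho_-$, the image of $C'$ in $\PP^3$ meets the plane $x_0=0$ in
exactly two points, so it is a conic. If $\rho_+=\rho_-=\rho$, then
$x_2-\rho x_3$ vanishes at both zeros of $x_0$. Thus $x_2-\rho x_3=\kappa x_0$ on
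$C'$ for a constant $\kappa$, and $Q=0$ gives $x_1=\kappa(x_2+\rho x_3)$. So the
image is a line. Each branch has dimension $39$, and Lemma~\ref{count} shows that
their general members have types 1 and 2a, respectively.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

(a) Lemma~\ref{count} and Proposition~\ref{components} give the components and the
dimensions. Proposition~\ref{intersection} gives $\one\cap\twoa\subset\twob$, and
Proposition~\ref{type2b} gives the opposite inclusion.

\smallskip
(b) The smoothness statements are Propositions~\ref{type1} and~\ref{type2a}. By
Proposition~\ref{components}, $\{\tau=0\}$ is everywhere a Cartier divisor and a
complete intersection. It is smooth at the surfaces of types 1 and 2a, which are
dense in it. Hence it is reduced.

\smallskip
(c), (d) Write $\overline{\mathrm{I}}$ and $\overline{\mathrm{IIa}}$ for the
closures in $\Mbar$ of types I and IIa. Proposition~\ref{type1} gives
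$\one\subset\overline{\mathrm{I}}$. A surface of type 2a is smoothable, as $\tau$
is not a zero divisor, so Lemma~\ref{open} gives
$\twoa\subset\overline{\mathrm{IIa}}$.

Let $W$ have type 2b. Together with $\tau$, lifts of the $40$ coordinates in
Proposition~\ref{type2b} embed $\Def(W)$ in $\C^{41}$. This germ is
Cohen--Macaulay of dimension $40$, so it is a hypersurface $\{k=0\}$. Up to a
unit,
\[
k|_{\tau=0}=(\rho_++\rho_-)(\rho_+-\rho_-).
\]
Among smooth surfaces, types I and IIa are disjoint open conditions, by
Lemmas~\ref{rings} and~\ref{open}. The surface $W$ is in the closure of each,
since it lies in $\one\cap\twoa$. So $\Def(W)$ has a component in
$\overline{\mathrm{I}}$ and a different component in $\overline{\mathrm{IIa}}$.
Hence $k=k_1k_2$, where neither factor is a unit. Up to order and units, $k_1$ and
$k_2$ must restrict on $\tau=0$ to $\rho_++\rho_-$ and $\rho_+-\rho_-$. So
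$k_1,k_2,\tau$ are part of a coordinate system, which proves (c).

Finally, the points with $k_1=k_2=0$ and $\tau\neq0$ accumulate at $W$. They are
smooth numerical quintics lying in
$\overline{\mathrm{I}}\cap\overline{\mathrm{IIa}}$. By the same openness they have
neither type I nor type IIa, so they have type IIb. This completes the proof
of~(d). \qed

\begin{thebibliography}{BHPV}

\bibitem[Al]{Al} V.~Alexeev, \emph{Boundedness and $K^2$ for log surfaces},
Internat. J. Math. \textbf{5} (1994), 779--810.

\bibitem[BHPV]{BHPV} W.~Barth, K.~Hulek, C.~Peters and A.~Van de Ven,
\emph{Compact complex surfaces}, 2nd ed., Springer, 2004.

\bibitem[BW]{BW} D.~Burns and J.~Wahl, \emph{Local contributions to global
deformations of surfaces}, Invent. Math. \textbf{26} (1974), 67--88.

\bibitem[Ca89]{Ca89} F.~Catanese, \emph{Everywhere non reduced moduli spaces},
Invent. Math. \textbf{98} (1989), 293--310.

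\bibitem[Ca13]{Ca13} F.~Catanese, \emph{A superficial working guide to
deformations and moduli}, Handbook of Moduli, Vol.~I, International Press, 2013.
Numbering as in arXiv:1106.1368.

\bibitem[CP]{CP} C.~Ciliberto and R.~Pardini, \emph{On some boundary divisors in
the moduli spaces of stable Horikawa surfaces with $K^2=2p_g-3$},
arXiv:2502.16322.

\bibitem[DV]{DV} K.~DeVleming, \emph{Moduli of surfaces in $\PP^3$},
arXiv:1903.09230.

\bibitem[Fr]{Fr} R.~Friedman, \emph{A degenerating family of quintic surfaces
with trivial monodromy}, Duke Math. J. \textbf{50} (1983), 203--214.

\bibitem[Gr]{Gr} E.~Griffin, \emph{Families of quintic surfaces and curves},
Compositio Math. \textbf{55} (1985), 33--62.

\bibitem[Ha]{Ha} P.~Hacking, \emph{Compact moduli spaces of surfaces of general
type}, Contemp. Math. \textbf{564} (2012), 1--18; arXiv:1107.2717.

\bibitem[Ho75]{Ho75} E.~Horikawa, \emph{On deformations of quintic surfaces},
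Invent. Math. \textbf{31} (1975), 43--85.

\bibitem[Ho76]{Ho76} E.~Horikawa, \emph{Algebraic surfaces of general type with
small $c_1^2$, I}, Ann. of Math. \textbf{104} (1976), 357--387.

\bibitem[Ko]{Ko} J.~Koll\'ar, \emph{Rational curves on algebraic varieties},
Springer, 1996.

\bibitem[KSB]{KSB} J.~Koll\'ar and N.~Shepherd-Barron, \emph{Threefolds and
deformations of surface singularities}, Invent. Math. \textbf{91} (1988),
299--338.

\bibitem[LP]{LP} Y.~Lee and J.~Park, \emph{A simply connected surface of general
type with $p_g=0$ and $K^2=2$}, Invent. Math. \textbf{170} (2007), 483--505.

\bibitem[MNU]{MNU} V.~Monreal, J.~Negrete and G.~Urz\'ua, \emph{Classification of
Horikawa surfaces with T-singularities}, arXiv:2410.02943.

\bibitem[Ra]{Ra} J.~Rana, \emph{A boundary divisor in the moduli space of stable
quintic surfaces}, Internat. J. Math. \textbf{28} (2017). Numbering as in
arXiv:1407.7148.

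\bibitem[Re]{Re} M.~Reid, \emph{Fun in codimension 4}, preprint, University of
Warwick.

\end{thebibliography}

\end{document}
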